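# Sharp oracle inequalities for $\ell_1$ recovery of block-sparse signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juditsky, Kılınç Karzan, Nemirovski and Polyak bounded the error of block-$\ell_1$ recovery under a condition $\mathbf Q_{s,q}$ on a contrast matrix. For $q=\infty$ and uniform block norms, they showed that their bound is within a factor of order $\sqrt{\ln N}$ of what any estimate can achieve, where $N$ is the dimension. We prove an oracle inequality for every sensing matrix, all block norms and all $q\in(1,\infty]$. In the case they considered, the factor becomes $\ln\ln(Sd)$, where $S$ is the sparsity level and $d$ is the block size, with the same loss in sparsity. With a constant loss in sparsity, the factor is an arbitrarily small power of $\ln(Sd)$. In this case the contrast matrix is given by an explicit convex program. We also prove matching lower bounds, which for $q=\infty$ are sharp in all parameters. In particular, the necessity of $\mathbf Q_{s,q}$ cannot be established with constant factors, even for ordinary sparse vectors.

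## 1. Introduction

### The problem

We observe
$$y=Ax+u+\xi\in\mathbb R^m,\qquad \xi=D\eta,\quad \eta\sim\mathcal N(0,I_m).\tag{1.1}$$
The matrices $A$ and $D$ are known, and the unknown nuisance $u$ lies in a known compact convex set $\mathcal U=-\mathcal U$. The target is a vector $Bx\in\mathbb R^N$ which is split into $K$ blocks, only a few of them significant.

The routines of [10] minimize the sum of the block norms of $Bz$ while controlling a residual $\|H^T(Az-y)\|$. The statistician chooses the *contrast matrix* $H$. We ask how the guarantee obtained with the best $H$ compares with the accuracy of the best estimate of any kind.

### Related Compressed Sensing research

Most error bounds for block-sparse recovery assume a restricted isometry or restricted eigenvalue property of $A$; see, for example, [4, 15]. The contrast matrix approach originates in [11] and was extended to blocks in [10].

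The result closest to ours is [10, Proposition 4.2], which treats uniform block norms and the uniform loss. Suppose that some estimate has accuracy $\alpha$ at sparsity level $S$ with confidence $1-\varepsilon$. Then $\ell_1$ recovery has accuracy of order $\alpha\sqrt{\ln(N/\varepsilon)/\ln(1/\varepsilon)}$ at sparsity level $S/8$. For other block norms, including Euclidean ones, and for $q<\infty$, the conditions in [10] are only shown to be sufficient.

Contrast matrices also underlie the polyhedral estimates of [12]. These are known to be nearly minimax for linear forms, following Donoho [3], for ellitopes and spectratopes, and in some diagonal problems. The recent paper [13] reviews this theory and computes risk bounds for sparse recovery with an arbitrary $A$. For prediction loss, Zhang [21] gave estimates which are minimax within a logarithmic factor for every design. We know of no earlier improvement in the order of the factor in [10, Proposition 4.2], and of no lower bound on that factor.

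### Contributions of this paper

We assume only that *some* estimate is accurate. From this we derive condition $\mathbf Q_{s,q}$, and hence accuracy bounds for $\ell_1$ recovery, with a loss whose order we show to be the best possible.

Section 2 fixes the setting. Section 3 contains the oracle inequality. It follows from a result on arbitrary symmetric convex signal sets, which also shows that polyhedral estimates are minimax within a logarithmic factor for every such set and every norm. Section 4 shows how to compute the contrast matrix for uniform block norms. Section 5 gives the lower bounds. They apply to every routine with a guarantee of the kind proved in [10], whether or not it uses $\ell_1$ minimization. The proofs are in the Appendix.

## 2. Problem statement

### Notation

A vector $w\in\mathbb R^N$ has blocks $w[1],\dots,w[K]$ of dimension at most $d$, equipped with norms $\|\cdot\|_{(k)}$. As in [10], $L_p(w)$ is the $\ell_p$-norm of the vector of block norms. The vector $w^s$ retains the $s$ largest blocks of $w$, and
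$$L_{s,p}(w)=L_p(w^s),\qquad \upsilon_s(w)=L_1(w-w^s).$$
One-dimensional blocks count as both Euclidean and uniform. Throughout, $0<\varepsilon\le1/4$ and $\beta=\sqrt{2\ln(1/\varepsilon)}$. Unless stated otherwise, $c,C,C',C_1,\dots$ are positive constants depending only on $q$.

### Condition $\mathbf Q_{s,q}(\kappa)$

A matrix $H\in\mathbb R^{m\times M}$ and a norm $\|\cdot\|$ on $\mathbb R^M$ satisfy $\mathbf Q_{s,q}(\kappa)$ if
$$L_{s,q}(Bx)\le s^{1/q}\|H^TAx\|+\kappa s^{1/q-1}L_1(Bx)\qquad\forall x\in\mathbb R^n.$$
Let $\rho_\varepsilon[H,\|\cdot\|]$ be the least $\rho$ for which the set
$$\Xi=\{\xi:\|H^T(u+\xi)\|\le\rho\ \ \forall u\in\mathcal U\}$$
has probability at least $1-\varepsilon$. The regular and penalized recoveries are
$$\widehat x_{\rm reg}\in\operatorname*{Argmin}_z\{L_1(Bz):\|H^T(Az-y)\|\le\rho\},\qquad
\widehat x_{\rm pen}\in\operatorname*{Argmin}_z\{L_1(Bz)+2s\|H^T(Az-y)\|\}.$$
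By [10, Theorems 3.1 and 3.3], under $\mathbf Q_{s,q}(\kappa)$ with $\kappa<1/2$ both satisfy
$$L_p(B[\widehat x-x])\le\frac{4(2s)^{1/p}}{1-2\kappa}\Big[\rho+\frac{\upsilon_s(Bx)}{2s}\Big],\qquad1\le p\le q,\tag{2.1}$$
for all $x$, all $u\in\mathcal U$ and all $\xi\in\Xi$. We call such a guarantee *simultaneous*, because one set of good noises serves all signals.

If $H$ has columns $h_i$, Gaussian concentration gives
$$\rho_\varepsilon[H,\|\cdot\|_\infty]\le\bar\rho(H):=\max_i\max_{u\in\mathcal U}h_i^Tu+\mathbf E\|H^T\xi\|_\infty+\beta\max_i\|D^Th_i\|_2 .\tag{2.2}$$

### The benchmark

Let $1\le S\le K$ be an integer and let $\alpha>0$. We say that $\mathbf O_{S,q}(\alpha)$ holds if some Borel estimate $\widehat w$ satisfies, for each $x\in\mathbb R^n$ and each $u\in\mathcal U$,
$$\operatorname{Prob}\big\{L_q(\widehat w(y)-Bx)\le S^{1/q}[\alpha+S^{-1}\upsilon_S(Bx)]\big\}\ge1-\varepsilon.\tag{2.3}$$
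Here the set of good noises may depend on $x$ and $u$. For $q=\infty$ and uniform block norms, this is the hypothesis of [10, Proposition 4.2].

## 3. Accuracy bounds for $\ell_1$ block recovery routines

### 3.1. The oracle inequality

A parameter $\vartheta\ge4$ governs the trade-off between sparsity and sensitivity to noise. Put
$$\Lambda(t)=1+\frac{\ln\big(1+t/\ln(1/\varepsilon)\big)}{\ln\vartheta},\qquad t\ge0,$$
and define $\Gamma$ by Table 1.

**Table 1.** The factor $\Gamma$.

| Loss | Block norms | $\Gamma$ |
|---|---|---|
| $q=\infty$ | uniform | $\Lambda(\ln S)+\Lambda(\ln d)$ |
| $q=\infty$ | Euclidean | $\Lambda(\ln S)+\Lambda(d)^{1/2}$ |
| $q=\infty$ | arbitrary | $\Lambda(\ln S)+\Lambda(d)$ |
| $1<q<\infty$ | Euclidean | $\Lambda(S[d+\ln K])^{1/\min\{q,2\}}$ |
| $1<q<\infty$ | arbitrary | $\Lambda(S[d+\ln K])$ |

**Theorem 3.1.** *Let $1<q\le\infty$ and $\vartheta\ge4$. If $\mathbf O_{S,q}(\alpha)$ holds, then there is a matrix $H$ such that*
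$$(H,\|\cdot\|_\infty)\ \text{satisfies}\ \mathbf Q_{S,q}(C\Gamma)\qquad\text{and}\qquad\bar\rho(H)\le C\vartheta\Gamma\alpha.$$

**Corollary 3.1.** *In this situation let $s$ be an integer with $1\le s\le S(4C\Gamma)^{-q/(q-1)}$, where $q/(q-1)=1$ if $q=\infty$. Use the contrast matrix $(S/s)^{1/q}H$, the norm $\|\cdot\|_\infty$ and $\rho=C\vartheta\Gamma(S/s)^{1/q}\alpha$. Then both recoveries satisfy (2.1) with $\kappa=1/4$ on a set of probability at least $1-\varepsilon$. For the largest such $s$,*
$$L_q(B[\widehat x-x])\le C'\,\Gamma\,S^{1/q}\big[\vartheta\alpha+S^{-1}\upsilon_s(Bx)\big].\tag{3.1}$$

**Discussion.** Take $q=\infty$ and uniform block norms, and write $t=1+\ln(Sd)/\ln(1/\varepsilon)$.

- With $\vartheta=4$, the losses in accuracy and in sparsity are both $O(1+\ln t)$.
- With $\vartheta=4t^\delta$, $0<\delta\le1$, we may take $s$ of order $\delta S$, and the loss in accuracy is $O(t^\delta/\delta)$.

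The loss in [10] is of order $(1+\ln N/\ln(1/\varepsilon))^{1/2}$. Thus the exponent $1/2$ can be replaced by any positive number, and the dependence on the number of blocks disappears. Our absolute constants are larger than those of [10], which also allows $\varepsilon\in(1/4,1/2)$.

For Euclidean blocks, fixed $\varepsilon$ and $\vartheta=4$, the factor in (3.1) is of order $\ln\ln S+\sqrt{\ln d}$ when $q=\infty$. It is of order $\sqrt{\ln(S[d+\ln K])}$ when $q=2$.

### 3.2. General convex signal sets

Let $\mathcal X=\mathcal X_0+\mathcal L$, where $\mathcal X_0=-\mathcal X_0$ is nonempty, compact and convex, and $\mathcal L$ is a subspace of $\operatorname{Ker}B$. Consider finitely many seminorms $|\cdot|_j$ on $\mathbb R^N$, and put $|w|=\max_j|w|_j$. For each $j$, let $\mathcal T_j=-\mathcal T_j$ be a nonempty finite set of vectors $t$ satisfying $t^Tw\le|w|_j$ for all $w$.

**Proposition 3.1.** *Let $R,\mathfrak d>0$, $S_0,c_0\ge1$ and $\gamma\in(0,1]$ be such that:*

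*(a) some Borel estimate satisfies $\operatorname{Prob}\{|\widehat w(y)-Bx|>R\}\le\varepsilon$ for each $x\in\mathcal X$ and $u\in\mathcal U$;*

*(b) $\mathfrak d\ge\min\{m,\max_j\ln\operatorname{Card}\mathcal T_j\}$;*

*(c) for each $x\in\mathcal X$, at most $S_0$ of the numbers $|Bx|_j$ exceed $R$;*

*(d) for all $j$ and $\nu$, martingale differences $\Delta_1,\dots,\Delta_\nu$ with $\mathbf E|\Delta_k|_j^2\le1$ satisfy $\mathbf E|\sum_k\Delta_k|_j\le c_0\nu^\gamma$.*

*Put $\Gamma_0=c_0\Lambda(\mathfrak d)^\gamma+\Lambda(\ln(3S_0))$. Then there is a matrix $H$ with columns $h_{jt}$, $t\in\mathcal T_j$, such that*
$$t^TBx-h_{jt}^TAx\le18\Gamma_0R\quad\text{for all }x\in\mathcal X,\ j,\ t\in\mathcal T_j,\qquad\bar\rho(H)\le41\vartheta\Gamma_0R.\tag{3.2}$$

**Discussion.** Condition (d) always holds with $c_0=\gamma=1$. For Euclidean seminorms it holds with $c_0=1$ and $\gamma=1/2$.

Let $\mathcal X$ be compact, take a single norm $|\cdot|$ and $\vartheta=4$, and let $\mathcal T_1$ be a symmetric $1/2$-net of the dual unit ball with at most $2\cdot5^N$ points. Consider the polyhedral estimate
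$$\widehat x\in\operatorname*{Argmin}_{z\in\mathcal X}\|H^T(Az-y)\|_\infty.$$
With probability at least $1-\varepsilon$ we have $\|H^TA(\widehat x-x)\|_\infty\le2\bar\rho(H)$. Applying (3.2) to $(\widehat x-x)/2\in\mathcal X$ gives
$$|B(\widehat x-x)|\le O(1)\ln(2+\min\{m,N\})\,R.$$
So a polyhedral estimate is minimax within this factor for every symmetric convex compact set and every norm. For a Euclidean norm, the logarithm can be replaced by its square root.

## 4. Tractability: $\ell_\infty$-norm of the blocks

Let $q=\infty$ and let all block norms be uniform. We keep the constraints of [10, Section 4.1] and replace the union bound used there by a sample version of (2.2). Given $\delta\in(0,1)$, draw
$$n_*\ge8mN\ln(13\sqrt m)+8\ln(3/\delta)$$
independent vectors $\eta_l\sim\mathcal N(0,I_m)$, independently of $y$. For $H=[h_1,\dots,h_N]$ put
$$\widehat\rho(H)=\max_i\max_{u\in\mathcal U}h_i^Tu+\frac1{n_*}\sum_l\|H^TD\eta_l\|_\infty+(\beta+1)\max_i\|D^Th_i\|_2.$$
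Consider the convex program
$$\min_{H,V}\Big\{\widehat\rho(H):\ B=VB+H^TA,\quad\|V^{k\ell}\|_{\infty,\infty}\le\frac1{4s}\ \ \forall k,\ell\le K\Big\}.\tag{4.1}$$
Here $V^{k\ell}$ are the blocks of $V\in\mathbb R^{N\times N}$, and $\|\cdot\|_{\infty,\infty}$ is the largest $\ell_1$-norm of a row. The program has polynomial size and does not involve $S$, $\alpha$ or $\vartheta$.

**Proposition 4.1.** *Every feasible $H$, together with $\|\cdot\|_\infty$, satisfies $\mathbf Q_{s,\infty}(1/4)$. With probability at least $1-\delta$ over the sample, $\bar\rho(H)\le\widehat\rho(H)\le3\bar\rho(H)$ for all $H$. On this event, if $\mathbf O_{S,\infty}(\alpha)$ holds and $s\le S/(4C\Gamma)$, then (4.1) is feasible and its optimal value is at most $3C\vartheta\Gamma\alpha$.*

For the other rows of Table 1, our contrast matrix has up to $2K\cdot5^d$ columns when $q=\infty$, and up to $2K^S5^{Sd}$ columns when $q<\infty$. We claim no efficient construction in those cases.

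## 5. Limits of performance

One would like Theorem 3.1 to hold with $\Gamma=O(1)$. This is false, and every row of Table 1 has the right order.

**Theorem 5.1.** *Fix $q\in(1,\infty]$, $S$, $\varepsilon$, $\vartheta$ and a row of Table 1. If $q=\infty$, fix also $d$. There are a problem of the type described by this row, with $B=I_n$, $D=I_m$ and $\mathcal U=\{0\}$, and a number $\alpha>0$, such that $\mathbf O_{S,q}(\alpha)$ holds and*
$$\kappa+\frac{\rho}{\vartheta\alpha}\ge c\min\{S,\Gamma\}\tag{5.1}$$
*whenever $\kappa,\rho\ge0$ have either of the following properties:*

*(i) some pair $(H,\|\cdot\|)$ satisfies $\mathbf Q_{S,q}(\kappa)$ and $\rho_\varepsilon[H,\|\cdot\|]\le\rho$;*

*(ii) some routine $\widehat x$ and some Borel set $\Xi$ of probability at least $1-\varepsilon$ satisfy*
$$L_q(\widehat x(Ax+\xi)-x)\le S^{1/q}[\rho+\kappa S^{-1}L_1(x)]\qquad\forall x\in\mathbb R^n,\ \xi\in\Xi.$$

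*For $q=\infty$ the constant $c$ is absolute. For $q<\infty$ it depends on $q$ and $\varepsilon$, and the problem has $d+\ln K\le CS$.*

**Discussion.** Since $H=0$ satisfies $\mathbf Q_{S,\infty}(S)$, the minimum with $S$ cannot be omitted. For $q=\infty$, Theorems 3.1 and 5.1 therefore give
$$\sup_{\text{problems with }\mathbf O_{S,\infty}(\alpha)}\ \inf_{(H,\|\cdot\|,\kappa)\text{ with }\mathbf Q_{S,\infty}(\kappa)}\Big[\kappa+\frac{\rho_\varepsilon[H,\|\cdot\|]}{\vartheta\alpha}\Big]\asymp\min\{S,\Gamma\},$$
with absolute constants, for all $S$, $d$, $\varepsilon$ and $\vartheta$.

Condition $\mathbf Q_{s,\infty}(\kappa)$ is the same as $\mathbf Q_{S,\infty}(\kappa S/s)$. Hence, for ordinary sparse vectors and fixed $\varepsilon$, one must lose a factor of order $\ln\ln S$ in sparsity or in accuracy. If the loss in sparsity is bounded, one must lose a power of $\ln S$ in accuracy. By (ii), no simultaneous guarantee for any routine improves on (3.1) in the worst case.

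Theorem 5.1 does not bound from below the risk of $\ell_1$ recovery in the weaker sense of (2.3). For $q<\infty$, it also leaves open whether $\Gamma$ can be reduced when $K$ is polynomial in $S$.

## Appendix: Proofs

The upper bound starts from a dual description of contrast design in terms of couplings with a Gaussian vector. Related dualities appear in [1, 6], and Bayesian arguments for Gaussian and Bernoulli suprema appear in [20, 16]. The dual solution is a prior on signals. We repeatedly observe the signal and replace it by its posterior mean. Each round moves the signal by $O(R)$ and shrinks geometrically the information it carries.

### A.1. Three lemmas

We work under the hypotheses of Proposition 3.1. Put $\tau=1/\vartheta\le1/4$, $f(v)=\widehat w(Dv)$ and
$$\mathcal Z=\{(z,w):\ Dz=Ax+u,\ w=Bx\ \text{ for some }x\in\mathcal X,\ u\in\mathcal U\}.$$
The set $\mathcal Z$ is closed, convex and symmetric. By (a),
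$$\operatorname{Prob}\{|f(z+\eta)-w|>R\}\le\varepsilon\qquad\forall(z,w)\in\mathcal Z.$$

Let $P_0$ be the standard Gaussian measure, $\operatorname{KL}$ relative entropy with respect to $P_0$, and $\mathcal I$ mutual information. By Talagrand's inequality [19], a random vector $\zeta$ with $\operatorname{KL}(\zeta)\le\ell$ can be coupled with $\eta$ so that $\mathbf E\|\zeta-\eta\|_2^2\le2\ell$. Hence
$$\|\mathbf E\zeta\|_2^2\le2\ell,\qquad(\mathbf E\|\zeta\|_2^2)^{1/2}\le\sqrt m+\sqrt{2\ell}.\tag{A.1}$$
Apply the first bound conditionally on a random variable $Y$ and use the chain rule for relative entropy. This gives
$$\mathbf E\|\mathbf E[\zeta\mid Y]\|_2^2\le2\ell+2\mathcal I(\zeta;Y).\tag{A.2}$$
We also use the standard bound $\mathcal I(z;z+\eta)\le\frac12\mathbf E\|z\|_2^2$ for independent $z$ and $\eta$.

**Lemma A.1.** *For $(z,w)\in\mathcal Z$ let $\mathcal G(w)=\{v:|f(v)-w|\le R\}$. Then*
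$$P_0(\mathcal G(w))\ge\tfrac9{16}e^{-\|z\|_2^2},\qquad|w|\le2R+4R\|z\|_2/\beta.$$

*Proof.* A change of measure and the Cauchy–Schwarz inequality give
$$3/4\le\operatorname{Prob}\{z+\eta\in\mathcal G(w)\}\le P_0(\mathcal G(w))^{1/2}e^{\|z\|_2^2/2},$$
which is the first claim.

If $|w|>2R$, then $\mathcal G(w)$ and $\mathcal G(0)$ are disjoint, so $P_0(\mathcal G(w))\le\varepsilon$. Thus $e^{\|z\|_2^2}\ge9/(16\varepsilon)\ge\varepsilon^{-1/2}$, that is, $\|z\|_2\ge\beta/2$. Apply this to $t(z,w)$ with $t\downarrow2R/|w|$ to get $|w|\le4R\|z\|_2/\beta$. ∎

The next lemma uses the majority trick of [17].

**Lemma A.2.** *Let $(z,w)$ be a bounded random element of $\mathcal Z$, and let $Y=z+\eta$ with $\eta$ independent of $(z,w)$. Then $\mathbf E|w-\mathbf E[w\mid Y]|^2\le81R^2$.*

*Proof.* Let $w'$ be a conditionally independent copy of $w$ given $Y$. Fix $k\ge1$, and take standard Gaussian vectors $g_1,\dots,g_k$, independent of each other and of everything else, with average $\bar g$.

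Given $(z,w)$, the vectors $Y_l=Y/\sqrt k+g_l-\bar g$ are independent with law $\mathcal N(z/\sqrt k,I_m)$. Since $(z,w)/\sqrt k\in\mathcal Z$, each point $\sqrt kf(Y_l)$ is within $\sqrt kR$ of $w$ with probability at least $3/4$. By Hoeffding's inequality, more than half of the points are within this distance, except with probability $e^{-k/8}$.

The same holds for $w'$, because $(w',Y)$ has the law of $(w,Y)$. Two strict majorities intersect, so
$$\operatorname{Prob}\{|w-w'|^2>4kR^2\}\le2e^{-k/8}.$$
Therefore $\mathbf E|w-w'|^2\le4R^2(1+2\sum_{k\ge1}e^{-k/8})\le68R^2$. Jensen's inequality completes the proof. ∎

Call a triple $(Y,z,w)$ *admissible for $\zeta$* if $(z,w)$ is a bounded function of $Y$ with values in $\mathcal Z$, and
$$\|z-\tau\mathbf E[\zeta\mid Y]\|_2\le\tau\beta\quad\text{almost surely}.$$
If $\zeta\to Y\to Y'$ is a Markov chain, then by convexity $(Y',\mathbf E[z\mid Y'],\mathbf E[w\mid Y'])$ is again admissible.

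**Lemma A.3.** *Let $\operatorname{KL}(\zeta)\le\ell$, $\bar\beta=\beta+\sqrt{2\ell}$ and $b_0\ge0$. Let $(Y_0,z_0,w_0)$ be admissible for $\zeta$, with $(\mathbf E\|z_0\|_2^2)^{1/2}\le\tau(b_0+\bar\beta)$. For every $\nu\ge1$ there is an admissible triple $(Y_\nu,z_\nu,w_\nu)$ such that*
$$\max\Big\{\sqrt{2\mathcal I(\zeta;Y_\nu)},\ (\mathbf E\|z_\nu\|_2^2)^{1/2}\Big\}\le\tau^\nu b_0+\bar\beta/3,$$
*and $w_0-w_\nu$ is a sum of $\nu$ martingale differences $\Delta_k$ with $\mathbf E|\Delta_k|^2\le81R^2$.*

*Proof.* With fresh independent standard Gaussian vectors $\eta_k$, define
$$Y_{k+1}=z_k+\eta_{k+1},\qquad(z_{k+1},w_{k+1})=\mathbf E[(z_k,w_k)\mid Y_{k+1}].$$
Then $\zeta\to Y_0\to\dots\to Y_\nu$ is a Markov chain, so all these triples are admissible. The Markov property also gives $w_{k+1}=\mathbf E[w_k\mid Y_{k+1},\dots,Y_\nu]$. Thus $w_\nu,\dots,w_0$, in this order, is a martingale. Lemma A.2 bounds its increments.

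Put $a_k=(\mathbf E\|z_k\|_2^2)^{1/2}$, and put $b_k=\sqrt{2\mathcal I(\zeta;Y_k)}$ for $k\ge1$. Data processing gives $b_{k+1}\le a_k$. We also have $a_k\le\tau(b_k+\bar\beta)$, by assumption for $k=0$ and by (A.2) for $k\ge1$. Iterate these two inequalities and use $\tau/(1-\tau)\le1/3$. ∎

### A.2. Proof of Proposition 3.1

**$1^\circ$. A convex program.** Write $i=(j,t)$ and $t_i=t$. For $h_i\in(A\mathcal L)^\perp$ put
$$\varphi_i(h_i)=\max_{x\in\mathcal X_0,\,u\in\mathcal U}[t_i^TBx-h_i^T(Ax+u)]\ge0,$$
$$\Psi(H)=\mathbf E\max_i\big[\varphi_i(h_i)+\tau\beta\|D^Th_i\|_2+\tau h_i^TD\eta\big].$$
Replacing $\mathcal X_0$ by $\mathcal X$ does not change $\varphi_i$. We will prove that
$$\inf\Psi\le17\Gamma_0R.\tag{A.3}$$

This implies the proposition. The function $\Psi$ is convex and invariant under $h_{jt}\mapsto-h_{j,-t}$. So we can choose $H$ with $h_{j,-t}=-h_{jt}$ and $\Psi(H)\le18\Gamma_0R$. Each of the quantities $\varphi_i(h_i)$, $\tau\beta\|D^Th_i\|_2$ and $\tau\mathbf E\|H^T\xi\|_\infty$ is at most $\Psi(H)$. Taking $u=0$ in $\varphi_i$ gives the first part of (3.2). Taking $x=0$ bounds the first term of $\bar\rho(H)$, so that $\bar\rho(H)\le(1+2\vartheta)18\Gamma_0R\le41\vartheta\Gamma_0R$.

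**$2^\circ$. The dual.** Let $\mathcal K$ consist of all collections $(\pi_i,g_i,x_i,u_i,v_i)_i$ such that
$$\pi_i=\mathbf E\chi_i(\eta),\quad g_i=\mathbf E[\chi_i(\eta)\eta],\quad x_i\in\pi_i\mathcal X_0,\quad u_i\in\pi_i\mathcal U,\quad\|v_i\|_2\le\pi_i$$
for some measurable $\chi_i\ge0$ with $\sum_i\chi_i=1$. The set $\mathcal K$ is convex. It is compact because the set of such $\chi$ is weak-$*$ compact. We have
$$\Psi(H)=\max_{\mathcal K}\sum_i\big[t_i^TBx_i+h_i^T\big(\tau D(g_i+\beta v_i)-Ax_i-u_i\big)\big].$$
By the minimax theorem, $\inf\Psi=\sum_it_i^TBx_i$ for some element of $\mathcal K$ satisfying
$$\tau D(g_i+\beta v_i)-Ax_i-u_i\in A\mathcal L\quad\text{for all }i.$$

Draw an index $\iota=(J,t_\iota)$ with $\operatorname{Prob}\{\iota=i\mid\eta\}=\chi_i(\eta)$, and set
$$z_0=\tau(g_\iota+\beta v_\iota)/\pi_\iota,\qquad w_0=Bx_\iota/\pi_\iota.$$
Since $g_\iota/\pi_\iota=\mathbf E[\eta\mid\iota]$, the triple $(\iota,z_0,w_0)$ is admissible for $\eta$. Moreover,
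$$\inf\Psi=\mathbf E\,t_\iota^Tw_0\le\mathbf E|w_0|_J.\tag{A.4}$$

**$3^\circ$. Iteration with $J$ fixed.** For $t\ge0$ we have
$$\vartheta^{\lfloor\Lambda(t)\rfloor}\ge1+2t/\beta^2\ge2\sqrt{2t}/\beta.\tag{A.5}$$
Let $p_j=\operatorname{Prob}\{J=j\}$, discard those $j$ with $p_j=0$, and put $\ell_j=\ln(1/p_j)$. Conditionally on $J=j$, we have $\operatorname{KL}(\eta)\le\ell_j$ and $\mathcal I(\eta;\iota)\le\ln\operatorname{Card}\mathcal T_j$. By (b), together with (A.1) or (A.2), Lemma A.3 applies under this conditional law with $b_0=\sqrt{2\mathfrak d}$.

Apply it with $\nu=\lfloor\Lambda(\mathfrak d)\rfloor$ for each $j$, and put $Y=(J,Y_\nu)$ and $(z,w)=(z_\nu,w_\nu)$. The triple $(Y,z,w)$ is admissible for $\eta$. By (d),
$$\mathbf E|w_0-w|_J\le9c_0\Lambda(\mathfrak d)^\gamma R.\tag{A.6}$$
By (A.5), both $\mathbf E[\|z\|_2^2\mid J=j]$ and $2\mathcal I(\eta;Y\mid J=j)$ are at most
$$\big(5\beta/6+\sqrt{2\ell_j}/3\big)^2\le\varrho_j^2:=\ell_j/2+2\beta^2.$$

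**$4^\circ$. Few values of $J$ matter.** Call $j$ *active* if $\mathcal Z$ contains a point $(z^j,w^j)$ with $\|z^j\|_2\le\varrho_j$ and $|w^j|_j>3R$. If $j$ is inactive, scaling shows that $|w|_j\le3R(1+\|z\|_2/\varrho_j)$ throughout $\mathcal Z$. Hence
$$\mathbf E[\,|w|_j\mid J=j]\le6R\qquad\text{for inactive }j.\tag{A.7}$$

If $j$ and $j'$ are active and $\mathcal G(w^j)$ meets $\mathcal G(w^{j'})$, then $|w^j-w^{j'}|\le2R$, so $|w^j|_{j'}>R$. By (c), no point lies in more than $S_0$ of the sets $\mathcal G(w^j)$. Lemma A.1 now gives
$$\sum_{j\text{ active}}\sqrt{p_j}=e^{2\beta^2}\sum_{j\text{ active}}e^{-\varrho_j^2}\le\tfrac{16}9S_0e^{2\beta^2}.$$

Let $(J',Y')=(J,Y)$ if $J$ is active, and let both equal a dummy symbol otherwise. By Jensen's inequality, the entropy of $J'$ satisfies
$$\operatorname{Ent}(J')\le2\ln\Big(1+\sum_{j\text{ active}}\sqrt{p_j}\Big)\le2\ln(3S_0)+4\beta^2.$$
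By the chain rule,
$$2\mathcal I(\eta;Y')\le2\operatorname{Ent}(J')+\sum_{j\text{ active}}p_j\varrho_j^2\le\tfrac52\operatorname{Ent}(J')+2\beta^2\le5\ln(3S_0)+12\beta^2.$$

**$5^\circ$. Unconditional iteration.** Put $(z',w')=\mathbf E[(z,w)\mid Y']$. The triple $(Y',z',w')$ is admissible, and $w'=w$ when $J$ is active. By (A.2), Lemma A.3 applies to it with $\ell=0$ and $b_0^2=5\ln(3S_0)+12\beta^2$.

Take $\nu=\lfloor\Lambda(\ln(3S_0))\rfloor$. By (A.5), $\tau^{2\nu}b_0^2\le(5/8+12/16)\beta^2$. The resulting pair $(z'',w'')$ therefore satisfies $\mathbf E\|z''\|_2\le2\beta$, and Lemma A.1 gives $\mathbf E|w''|\le10R$. Thus
$$\mathbf E|w'|\le9\Lambda(\ln(3S_0))R+10R.$$
Together with (A.4), (A.6) and (A.7), this gives $\inf\Psi\le9\Gamma_0R+16R$. Since $\Gamma_0\ge2$, (A.3) follows. ∎

### A.3. Proofs of Theorem 3.1 and Corollary 3.1

Take $\mathcal X=\{x:L_1(Bx)\le S\alpha\}$, $\mathcal L=\operatorname{Ker}B$ and $R=2S^{1/q}\alpha$. Then (2.3) gives (a) with $|\cdot|=L_q$. Recall that the unit ball of a $k$-dimensional normed space has a symmetric $1/2$-net with at most $2\cdot5^k$ points.

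*The case $q=\infty$.* Let $|w|_j=\|w[j]\|_{(j)}$. Condition (c) holds with $S_0=S$. For uniform blocks, let $\mathcal T_j$ consist of the signed coordinate vectors of block $j$, and take $\mathfrak d=\ln(2d)$. Otherwise, let $\mathcal T_j$ be a net of the dual unit ball of block $j$, and take $\mathfrak d=3d$. Take $c_0=1$, with $\gamma=1/2$ for Euclidean blocks and $\gamma=1$ otherwise.

*The case $q<\infty$.* Use the single norm $L_q$, with $S_0=1$. For each set of $S$ blocks, take a net of the part of the dual unit ball supported on these blocks. Let $\mathcal T_1$ be the union of these nets. We may take $\mathfrak d=3S(d+\ln K)$.

With Euclidean blocks, $(\mathbb R^N,L_q)$ is isometric to a subspace of a Lebesgue space $L^q$. Such spaces have martingale type $\bar q=\min\{q,2\}$, that is, $\mathbf E\|\sum_k\Delta_k\|^{\bar q}\le C\sum_k\mathbf E\|\Delta_k\|^{\bar q}$; see [18]. So (d) holds with $\gamma=1/\bar q$. For arbitrary blocks take $\gamma=1$.

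*Conclusion.* Since $\Lambda(3t+2)\le2\Lambda(t)$, in every case $\Gamma_0\le C_1\Gamma$. In every case also $L_{S,q}(w)\le2\max_it_i^Tw$. By homogeneity, (3.2) gives
$$t_i^TBx-h_i^TAx\le36\Gamma_0S^{1/q-1}L_1(Bx)\qquad\forall x\in\mathbb R^n.\tag{A.8}$$
Hence $2S^{-1/q}H$ satisfies $\mathbf Q_{S,q}(72\Gamma_0)$, and $\bar\rho(2S^{-1/q}H)\le164\vartheta\Gamma_0\alpha$. This proves the theorem with $C=164C_1$.

If $H$ satisfies $\mathbf Q_{S,q}(\kappa)$ and $s\le S$, then $(S/s)^{1/q}H$ satisfies $\mathbf Q_{s,q}(\kappa(s/S)^{1-1/q})$, because $L_{s,q}\le L_{S,q}$. The corollary follows from (2.1) and (2.2). For (3.1), note that the largest admissible $s$ has $(S/s)^{1-1/q}\le8C\Gamma$. ∎

### A.4. Proof of Proposition 4.1

A feasible $V$ satisfies $\|Vw\|_\infty\le L_1(w)/(4s)$, which gives the first claim.

Consider the matrices $G\in\mathbb R^{m\times N}$ whose columns have Euclidean norm at most one. For fixed $G$, the average $n_*^{-1}\sum_l\|G^T\eta_l\|_\infty$ is an $n_*^{-1/2}$-Lipschitz function of the sample. It is therefore within $1/2$ of its mean, except with probability $2e^{-n_*/8}$. Similarly, $n_*^{-1}\sum_l\|\eta_l\|_2\le2\sqrt m$, except with probability $e^{-n_*m/2}$.

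These matrices have a $1/(6\sqrt m)$-net, in the largest column norm, with at most $(13\sqrt m)^{mN}$ points. By a union bound and approximation, with probability at least $1-\delta$ the average is within $1$ of its mean for all such $G$. By homogeneity,
$$\bar\rho(H)\le\widehat\rho(H)\le\bar\rho(H)+2\max_i\|D^Th_i\|_2\le3\bar\rho(H).$$

Finally, take the $N$ columns in (A.8) which correspond to the positive coordinate vectors. They satisfy $|[Bx]_i-h_i^TAx|\le L_1(Bx)/(4s)$. By the Hahn–Banach theorem, $[Bx]_i-h_i^TAx=v_i^TBx$ for a vector $v_i$ with $\max_\ell\|v_i[\ell]\|_1\le1/(4s)$. Taking the $v_i^T$ as the rows of $V$ gives a feasible solution with $\bar\rho(H)\le C\vartheta\Gamma\alpha$. ∎

### A.5. A tree of signals

The signals below are paths in a tree. A whole path is a difference of two typical noises. Nevertheless, the energy of its later coordinates reveals its earlier ones. We use the classical fact that quadratic tests detect signals which are too weak to be estimated [7]. The norm along branches is in the spirit of James's tree space [8].

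Fix an integer $\nu\ge1$ and put
$$b=\lceil\vartheta\rceil^{20},\qquad\sigma=\frac1{2\vartheta},\qquad r_k=\lceil\ln(1/\varepsilon)\rceil\, b^{\nu+k}.$$
A *path* is a sequence $p=(p_1,\dots,p_\nu)$ with $p_k\in\{-1,0,1\}^{r_k}$. It is *dense* if each $p_k$ has at least $r_k/4$ nonzero entries. Let $\mathcal P$ be the set of paths, and let $e_p$ be the coordinate vectors of $\mathbb R^{\mathcal P}$.

A *node* of depth $k$ is an initial segment $(p_1,\dots,p_k)$, and $p_k$ is its *label*. The root has depth $0$. There are at most $4^{r_k}$ nodes of depth $k\ge1$. We write $p\ni v$ if $p$ passes through $v$.

For $\lambda\in\mathbb R^{\mathcal P}$ and a node $v$, put $\mu_v=\sum_{p\ni v}|\lambda_p|$. If $v$ has depth $k-1<\nu$, put also
$$X_v(\lambda)=\sum_{p\ni v}\lambda_pp_k\in\mathbb R^{r_k}.$$
For any array $X=(X_v)$ of this shape, define
$$[X]_v=\frac{\|X_v\|_2}{\sqrt{r_k}},\qquad
\|X\|_{\rm tr}=\max_p\sum_{v:\,p\ni v}[X]_v+\Big(\sum_v[X]_v^{\bar q}\Big)^{1/\bar q},\qquad\bar q=\min\{q,2\}.$$
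Note that $[X(\lambda)]_v\le\mu_v$. Finally, put $\mathfrak n(\lambda)=\|X(\lambda)\|_{\rm tr}+\|\lambda\|_1$.

**Lemma A.4.** *There is a matrix $\Theta$ with the following properties.*

*(i) One can couple two standard Gaussian vectors $\eta,\widetilde\eta$ and a random path $p$ so that $\eta-\widetilde\eta=\vartheta\Theta e_p$, and $p$ is dense with probability greater than $1/2$.*

*(ii) There is a Borel estimate $\widehat\lambda$, based on $\Theta\lambda+\eta$, such that for each $\lambda$*
$$\operatorname{Prob}\{\mathfrak n(\widehat\lambda-\lambda)\le C_2(1+\|\lambda\|_1)\}\ge1-\varepsilon/2,$$
*where $C_2\ge1$.*

*Proof.* **$1^\circ$. Construction.** For $1\le j<k\le\nu$ write $i=k-j$ and $m_{jk}=144\cdot4^ir_k$. Choose $m_{jk}\times r_k$ matrices $U^j_v$, indexed by the nodes of depth $k-1$, such that in the spectral norm
$$\|(U_v^j)^TU_{v'}^j-\delta_{vv'}I\|\le2^{-i}\quad\text{for all }v,v'.\tag{A.9}$$
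To see that they exist, take independent $\mathcal N(0,1/m_{jk})$ entries. For $v\ne v'$, the singular values of $[U^j_v,U^j_{v'}]$ are within $(\sqrt2+2)\sqrt{r_k/m_{jk}}\le2^{-i}/3$ of $1$, except with probability $2e^{-2r_k}$ [2, Theorem II.13]. There are at most $16^{r_{k-1}}/2$ pairs, so (A.9) holds with positive probability. It implies $\|U_v^j\|^2\le3/2$.

We define $\Theta$ by listing the components of $\Theta\lambda+\eta$. At level $k$, $1\le k\le\nu$, they are
$$y_v=\sigma X_v(\lambda)+\eta_v\qquad(v\text{ of depth }k-1),$$
$$y_{a,k}=\sigma2^{-i}\sum_vU_v^jX_v(\lambda)+\eta_{a,k}\qquad(a\text{ of depth }j,\ 1\le j<k).$$
The last sum is over the nodes $v$ of depth $k-1$ which equal $a$ or descend from it.

**$2^\circ$. Proof of (i).** Put the measure $dt/5$, $0\le t\le1$, on each of the segments $\{(t,t-1)\}$ and $\{(t-1,t)\}$. Both marginals have density $1/5$ on $[-1,1]$, which is below the standard normal density. Put the remaining normal mass on the diagonal. This couples two standard normal variables so that their difference lies in $\{-1,0,1\}$ and is nonzero with probability $2/5$.

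Using independent copies of this coupling, form Gaussian vectors $g_k,\widetilde g_k\in\mathbb R^{r_k}$, and put $p_k=g_k-\widetilde g_k$. By Hoeffding's inequality, $p$ fails to be dense with probability at most $\sum_ke^{-0.045r_k}<1/2$.

The level-$k$ part of $\vartheta\Theta e_p$ equals $M_kp_k$, where the matrix $M_k$ depends only on $p_1,\dots,p_{k-1}$ and
$$\|M_k\|^2\le\vartheta^2\sigma^2\Big(1+\frac32\sum_{i\ge1}4^{-i}\Big)<1.$$
With a fresh standard Gaussian vector $g_k'$, let the level-$k$ parts of $\eta$ and $\widetilde\eta$ be
$$M_kg_k+(I-M_kM_k^T)^{1/2}g_k'\qquad\text{and}\qquad M_k\widetilde g_k+(I-M_kM_k^T)^{1/2}g_k'.$$
Each is standard Gaussian conditionally on all previous levels. This proves (i).

**$3^\circ$. Energy tests.** Fix $\lambda$. Let $a$ have depth $j\ge1$, let $j<k\le\nu$, and write
$$g=\mathbf Ey_{a,k},\qquad Z=\|y_{a,k}\|_2^2-m_{jk},\qquad\theta=\sigma^216^{-i}r_k.$$
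By the Gaussian tail bound and the $\chi^2$ bound of [14, Lemma 1], with probability at least $1-4e^{-t}$,
$$\big|Z-\|g\|_2^2\big|\le2\|g\|_2\sqrt{2t}+2\sqrt{m_{jk}t}+2t.$$
Take $t=2r_j\le m_{jk}$. The right side is then at most
$$\tfrac12\|g\|_2^2+8\sqrt{m_{jk}t}\le\tfrac12\|g\|_2^2+136(2/\sqrt b)^ir_k\le\tfrac12\|g\|_2^2+\theta,$$
where the last step uses $\sqrt b\ge4^8\vartheta^2$. These bounds hold for all $(a,k)$ at once, except with probability
$$4\nu\sum_j4^{r_j}e^{-2r_j}\le4\nu^2e^{-r_1/2}\le\varepsilon/4.$$
Assume from now on that they hold.

*Flag* the node $a$ if $Z>2\theta$ for some $k$. In that case
$$\tfrac23\theta<\|g\|_2^2\le\tfrac32\sigma^24^{-i}\mu_a^2r_k,$$
so $\mu_a\ge2^{-\nu}$. Call a node with $\mu_a\ge2^{-\nu}$ *heavy*.

If $a$ is not flagged, then $\|g\|_2^2\le6\theta$ for every $k>j$. Equivalently, $\|\sum_vU_v^jX_v(\lambda)\|_2\le2^{-i}\sqrt{6r_k}$. Multiply this sum by $(U_v^j)^T$ and use (A.9). For each $v$ in the sum we obtain
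$$[X(\lambda)]_v\le2^{-i}(3+\|\lambda\|_1).\tag{A.10}$$

**$4^\circ$. The estimate.** *Mark* the root, the flagged nodes and their ancestors. Every marked node other than the root is heavy. Let $\Pi_v$ be the orthogonal projector onto the span of the labels of the marked children of $v$, and put $\widehat X_v=\Pi_vy_v/\sigma$. Then
$$\widehat X_v-X_v(\lambda)=\Pi_v\eta_v/\sigma-(I-\Pi_v)X_v(\lambda).$$
We bound the noise term first, and then the bias at marked and at unmarked nodes.

*Noise.* Let $h\le\nu2^\nu\|\lambda\|_1$ be the number of heavy nodes other than the root. Let $\Pi_v^*$ project onto the span of the labels of the heavy children of $v$. These projectors are deterministic, have total rank at most $h$, and dominate the $\Pi_v$. By the Cauchy–Schwarz inequality and Gaussian concentration, except with probability $\varepsilon/4$,
$$\sum_v\|\Pi_v^*\eta_v\|_2\le\sqrt h\big(\sqrt h+\sqrt{2\ln(4/\varepsilon)}\big)\le3h\sqrt{\ln(1/\varepsilon)}\le\sigma\sqrt{r_1}\,\|\lambda\|_1.$$
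Since $\|X\|_{\rm tr}\le2\sum_v[X]_v$, the noise contributes at most $2\|\lambda\|_1$.

*Marked nodes.* At a marked node $v$, the normalized bias is at most the sum of $\mu_a$ over the unmarked children $a$ of $v$. Each path leaves the marked subtree once. So these nodes also contribute at most $2\|\lambda\|_1$.

*Unmarked nodes.* Here the normalized bias is $[X(\lambda)]_v$. Apply (A.10) with $a$ the first unmarked node of a path. At the $i$th unmarked node of that path, the bias is at most $2^{-i}(3+\|\lambda\|_1)$. Its sum along the path is therefore at most $3+\|\lambda\|_1$. Using $[X(\lambda)]_v\le\mu_v$, we also get
$$\sum_{v\text{ unmarked}}[X(\lambda)]_v^{\bar q}\le\sum_p|\lambda_p|\sum_{i\ge1}\big(2^{-i}(3+\|\lambda\|_1)\big)^{\bar q-1}\le C(3+\|\lambda\|_1)^{\bar q}.$$

Thus $\|\widehat X-X(\lambda)\|_{\rm tr}\le C(1+\|\lambda\|_1)$ with probability at least $1-\varepsilon/2$. Let $\widehat\lambda$ be a Borel minimizer of $\|X(\lambda')-\widehat X\|_{\rm tr}+\|\lambda'\|_1$ over $\lambda'$. The triangle inequality gives
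$$\mathfrak n(\widehat\lambda-\lambda)\le2\|\widehat X-X(\lambda)\|_{\rm tr}+2\|\lambda\|_1,$$
which proves (ii). ∎

### A.6. Proof of Theorem 5.1

**$1^\circ$. Six loss maps.** Let $T_0\lambda=(X_v(\lambda)/\sqrt{r_k})_v$, where $k-1$ is the depth of $v$. Then $\|T_0e_p\|_2^2\le\nu$ for all $p$, and $\|T_0e_p\|_2^2\ge\nu/4$ for dense $p$. By the Cauchy–Schwarz inequality, $\|T_0^TT_0\lambda\|_\infty\le\|X(\lambda)\|_{\rm tr}$.

By the Johnson–Lindenstrauss lemma [9], there is a matrix $T$ of full row rank, with $r\le O(1)\nu^2\ln\operatorname{Card}\mathcal P$ rows, such that the entries of $T^TT$ and $T_0^TT_0$ differ by at most $1/8$. Consequently
$$\|T^TT\lambda\|_\infty\le\mathfrak n(\lambda),\qquad\|T\lambda\|_2\le\big(\|\lambda\|_1\|T^TT\lambda\|_\infty\big)^{1/2}\le\mathfrak n(\lambda).$$
The entries of $T^TT$ are at most $2\nu$ in absolute value, and $\|Te_p\|_2^2\ge\nu/8$ for dense $p$.

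For $2<q<\infty$, by [5] there is a matrix $E$ with at most $Cr^{q/2}$ rows such that $\|w\|_2/2\le\|Ew\|_q\le\|w\|_2$ for all $w\in\mathbb R^r$. Consider the maps $G$ in Table 2.

**Table 2.** Maps used in the lower bounds.

| Case | $q$ | $G\lambda$ | Blocks of $G\lambda$ | $\gamma$ |
|---|---|---|---|---|
| 1 | $\infty$ | $T^TT\lambda$ | scalar | $1$ |
| 2 | $\infty$ | $T^TT\lambda$ | one uniform block | $1$ |
| 3 | $\infty$ | $T\lambda$ | one Euclidean block | $1/2$ |
| 4 | any | $T\lambda$ | one block with norm $\lVert T^T\cdot\rVert_\infty$ | $1$ |
| 5 | $(1,2]$ | $(r_k^{-1/q}X_v(\lambda))_v$ | scalar | $1/q$ |
| 6 | $(2,\infty)$ | $ET\lambda$ | scalar | $1/2$ |

In each case,
$$L_q(G\lambda)\le\mathfrak n(\lambda)\ \text{ for all }\lambda,\qquad L_q(Ge_p)\ge\nu^\gamma/8\ \text{ for dense }p.\tag{A.11}$$
In case 5, the first bound follows from the power mean inequality. In step $5^\circ$ we will choose $\nu$ so that, for all $p$,
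$$L_1(Ge_p)\le S^{1-1/q},\qquad L_{S,q}(Ge_p)=L_q(Ge_p).\tag{A.12}$$

**$2^\circ$. The sensing matrix.** Since $q>1$, there is an integer $\Omega=\Omega(q)$ with $2C_2(1+\Omega^{1/q})\le\Omega-2$. Define
$$F\lambda=[S^{1/q}G\lambda;\lambda;\dots;\lambda]\in\mathbb R^n,$$
with $\Omega S$ copies of $\lambda$, whose entries are scalar blocks. Then
$$\upsilon_{2S}(F\lambda)\ge(\Omega-2)S\|\lambda\|_1,\qquad L_q(F\lambda)\le S^{1/q}(1+\Omega^{1/q})\,\mathfrak n(\lambda).\tag{A.13}$$

Let $F^+$ be the pseudoinverse of $F$, and let $\Pi=I-FF^+$. Set
$$Ax=[\Theta F^+x;\ \omega\Pi x],\qquad y=[y';y'']=Ax+[\eta';\eta''].$$
Choose $\omega$ so large that $L_1(\Pi\eta'')\le\omega$ with probability at least $1-\varepsilon/2$.

**$3^\circ$. An accurate estimate exists.** Put $\widetilde x=x+\Pi\eta''/\omega$. The vector $\Pi\widetilde x=\Pi y''/\omega$ is observed. Let $x^\circ$ be a Borel minimizer of $\upsilon_S$ on $\{x':\Pi x'=\Pi\widetilde x\}$. It exists because, by (A.13), the continuous function $\upsilon_S$ is coercive on this affine subspace.

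We have $\widetilde x-x^\circ=F\lambda$ for a vector $\lambda$ which is independent of $\eta'$. By (A.13),
$$(\Omega-2)S\|\lambda\|_1\le\upsilon_S(\widetilde x)+\upsilon_S(x^\circ)\le2\upsilon_S(\widetilde x).$$
Since $y'-\Theta F^+x^\circ=\Theta\lambda+\eta'$, we can apply Lemma A.4(ii) conditionally on $\eta''$. Put $\widehat w=x^\circ+F\widehat\lambda$. With probability at least $1-\varepsilon$,
$$L_q(\widehat w-x)\le1+S^{1/q}\,\frac{\Omega-2}2\,(1+\|\lambda\|_1)\le S^{1/q}\big[\Omega+S^{-1}\upsilon_S(x)\big],$$
where we used $\upsilon_S(\widetilde x)\le\upsilon_S(x)+1$. Thus $\mathbf O_{S,q}(\alpha)$ holds with $\alpha=\Omega$.

**$4^\circ$. The lower bound.** Under property (i) put $\Xi=\{\xi:\|H^T\xi\|\le\rho\}$. Under property (ii) take the given set $\Xi$. In both cases $\Xi$ has probability at least $3/4$.

Append the same independent vector $\eta''$ to the two Gaussian vectors of Lemma A.4(i). With positive probability, both resulting vectors lie in $\Xi$ and the path is dense. So there are a dense path $p$ and $\xi_1,\xi_2\in\Xi$ such that $x=\vartheta Fe_p$ satisfies $Ax=\xi_1-\xi_2$.

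Under (i) we have $\|H^TAx\|\le2\rho$. Under (ii), the signals $0$ and $x$ produce the same observation $\xi_1=Ax+\xi_2$. In either case,
$$L_{S,q}(x)\le S^{1/q}[2\rho+\kappa S^{-1}L_1(x)].$$
By (A.11) and (A.12), $L_{S,q}(x)\ge\vartheta S^{1/q}\nu^\gamma/8$ and $L_1(x)\le\vartheta(\Omega+1)S$. Hence
$$\kappa+\frac\rho{\vartheta\alpha}\ge\frac{\max\{\nu,1\}^\gamma}{16\Omega}.\tag{A.14}$$

We also allow $\nu=0$. In that case $\lambda$ is a scalar, $G$ is omitted, $\Theta=0$, $\widehat\lambda=0$ and $\mathfrak n(\lambda)=|\lambda|$. Steps $2^\circ$ and $3^\circ$ are unchanged. The vector $x=\vartheta F1$ satisfies $Ax=0$, $L_{S,q}(x)=\vartheta S^{1/q}$ and $L_1(x)=\vartheta\Omega S$, so (A.14) remains true.

**$5^\circ$. Choice of the depth.** For a suitable absolute constant $C_3$, the number $W_\nu=\vartheta^{C_3\nu}\ln(1/\varepsilon)$ is at least each of
$$2\nu,\qquad r,\qquad \textstyle\sum_kr_k,\qquad\ln(2\nu\operatorname{Card}\mathcal P).$$
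Given $t\ge0$, let $\nu(t)$ be the largest $\nu\ge1$ with $W_\nu\le t$, or $0$ if there is none. Since $W_{\nu(t)+1}>t$, we have $\Lambda(t)\le2+C_3(\nu(t)+1)$. Therefore
$$\max\{\nu(t),1\}\ge c\Lambda(t).$$

Let $q=\infty$. The following choices ensure (A.12) and block dimensions at most $d$:

- in case 1, $\nu=\nu(\ln S)$;
- in case 2, $\nu=\min\{\nu(\ln d),\lfloor S/2\rfloor\}$;
- in case 3, $\nu=\min\{\nu(d),\lfloor S^2/2\rfloor\}$;
- in case 4, $\nu=\min\{\nu(d),\lfloor S/2\rfloor\}$.

By (A.14), the four cases give lower bounds of order
$$\Lambda(\ln S),\qquad\min\{S,\Lambda(\ln d)\},\qquad\min\{S,\Lambda(d)^{1/2}\},\qquad\min\{S,\Lambda(d)\}.$$
Case 1 belongs to each of the first three rows of Table 1. Taking the better of case 1 and case 2, 3 or 4, respectively, proves (5.1) for these rows.

Let $q<\infty$. Use case 5 or 6 for Euclidean blocks, and case 4 for arbitrary blocks. The block dimension, the number of nonzero blocks of $Ge_p$, and $L_1(Ge_p)$ are all at most $W_\nu^{C}$. So for a small $c_1=c_1(q)\le1$, the choice $\nu=\nu(S^{c_1})$ ensures (A.12) and $d+\ln K\le CS$. Finally,
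$$\Lambda(S[d+\ln K])\le\Lambda(CS^2)\le C(q,\varepsilon)\,\Lambda(S^{c_1}),$$
and (A.14) gives (5.1). ∎
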